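\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{Observability Inequalities and a Transference Theorem for the Dunkl--Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta_k$ be the Dunkl Laplacian of an arbitrary root system in $\R^d$ with multiplicity $k\ge0$.

We prove that a measurable set observes the Dunkl--Schr\"odinger equation in some time if and only if it observes the free Schr\"odinger equation in some time. The same holds for all fractional orders and for the exponential stabilization of the Klein--Gordon equation. The proof rests on a comparison of spectral projections that is uniform in the energy. We then show that a union of balls of a fixed radius observes the Dunkl--Schr\"odinger equation in every positive time exactly when it is thick. For measurable sets with a logarithmically thin complement, we find the optimal scale at which thinness has to be imposed.
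\end{abstract}

\section{Introduction}
This paper concerns the Cauchy problem
\begin{equation}\label{EQ}
\begin{cases}
i\partial_tu(t,x)=\varphi(-\Delta_k)u(t,x),&(t,x)\in\R\times\R^d,\\
u(0,x)=u_0(x),&u_0\in L^2_k(\R^d).
\end{cases}
\end{equation}
Here $\Delta_k$ is the Dunkl Laplacian \cite{Du} of a root system $R$ with reflection group $G$ and $G$-invariant multiplicity $k\ge0$. The space $L^2_k$ is formed with the measure $\mathrm{d}\mu_k=w_k\dd x$, where $w_k(x)=\prod_{\alpha\in R_+}|\langle x,\alpha\rangle|^{2k_\alpha}$. The choice $\varphi(\tau)=\tau$ gives the Dunkl--Schr\"odinger equation, which on $G$-invariant functions is the quantum Calogero--Moser system. We ask from which sets the solutions of \eqref{EQ} can be observed, and how the answer depends on $R$ and $k$.

\textit{Notation.} Roots are normalized by $|\alpha|^2=2$, and $x_\alpha=\langle x,\alpha\rangle$. The hyperplanes $\{x_\alpha=0\}$ are called walls. We write $\|\cdot\|$ for the norm of $L^2(\R^d,\mathrm{d}x)$ and for operator norms, and set $\|f\|_E=\|\chi_Ef\|$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. For an interval $I$, the concentric interval $K$ times as long is $KI$. Constants may depend on $d$, $R$ and the multiplicities. Throughout, $\varphi:[0,\infty)\to[0,\infty)$ is continuous, strictly increasing and unbounded, and
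\begin{equation}\label{DBL}
|\varphi(2I\cap[0,\infty))|\le C|\varphi(I)|\quad\text{for all bounded intervals }I\subset[0,\infty).
\end{equation}
Examples are $\varphi(\tau)=\tau^s$ with $s>0$, and $\varphi(\tau)=\sqrt{1+\tau}$.

\begin{definition}
A measurable set $E\subset\R^d$ is thick if there are $\gamma,L>0$ such that $|E\cap Q|\ge\gamma|Q|$ for every cube $Q$ of side length $L$.
\end{definition}
By \cite[Theorem 1.1]{ZWD}, using $\mu_k$ instead of Lebesgue measure gives the same sets. The following two inequalities are stated for a weight $a\in L^\infty(\R^d)$. A set $E$ satisfies them if $a=\chi_E$ does.

\emph{The observability inequality.} The weight $a$ observes \eqref{EQ} in time $T$ if there is $C_{\rm obs}$ such that all solutions satisfy
\begin{equation}\label{OBS}
\|u_0\|_{L^2_k}^2\le C_{\rm obs}\int_0^T\|a\,u(t)\|_{L^2_k}^2\dd t.
\end{equation}

\emph{The shell inequality.} The weight $a$ satisfies the shell inequality if there are $\delta,C>0$ such that, for every $\lambda\in\R$,
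\begin{equation}\label{SH}
\|f\|_{L^2_k}\le C\|af\|_{L^2_k}\quad\text{whenever }\supp\mathcal F_kf\subset\{\xi:|\varphi(|\xi|^2)-\lambda|\le\delta\}.
\end{equation}
Here $\mathcal F_k$ is the Dunkl transform. This is a Logvinenko--Sereda inequality whose constant does not grow with the frequency.

Zhao, Wei and Duan \cite{ZWD} proved the Logvinenko--Sereda theorem for $\mathcal F_k$, with constant $e^{C(1+N)}$ at bandwidth $N$. They deduced that thick sets are exactly the observable sets of the Dunkl heat equation. Dissipation absorbs the growth of that constant, and \eqref{EQ} has no dissipation.

For $k=0$ and $\varphi(\tau)=\tau^s$, thickness is necessary for \eqref{OBS}, and it is sufficient when $d=1$ and $s\ge1/2$; see \cite{MPS} and, for $s=1$, \cite{HWW}. When $s=1$, periodic open sets are observable \cite{Ta}, and so are periodic sets of positive measure in the plane \cite{LBM}. Further geometric conditions are studied in \cite{GK}. For $k\ne0$ the operator does not commute with translations, and less is known. Two-time estimates appear in \cite{ZXD}. Qu, Zhao and Duan \cite{QZD}, extending work of Le Balc'h and Yu \cite{LBY}, obtain \eqref{OBS} for sets of density close to one at the scale $\langle x\rangle^{-\nu}$, where $\nu\ge1/(2s-1)$.

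To compare different multiplicities we place them in one Hilbert space. Let
\[
H_k=w_k^{1/2}(-\Delta_k)w_k^{-1/2}\quad\text{on }L^2(\R^d,\mathrm{d}x),
\]
and let $\Pi_k(I)$ be its spectral projections. The difference $H_k-H_0$ is nonlocal and has inverse-square singularities on all walls. Nevertheless, the spectral subspaces are close.

\begin{theorem}\label{TCOMP}
Let $k,k'\ge0$ be multiplicities on $R$. For every bounded interval $I$ and every $K\ge1$,
\[
\big\|(1-\Pi_{k'}(KI))\,\Pi_k(I)\big\|\le C(d,R,k,k')\,K^{-1/(48d)}.
\]
\end{theorem}

The bound depends neither on the position nor on the length of $I$. It leads to our main result, which needs no regularity or symmetry of the observation.

\begin{theorem}\label{TTR}
Let $a\in L^\infty(\R^d)$ and $k\ge0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $a$ observes \eqref{EQ} in some time.
\item[(ii)] $a$ satisfies the shell inequality \eqref{SH} for the Dunkl transform.
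\item[(iii)] $a$ satisfies the shell inequality for the Fourier transform.
\item[(iv)] $a$ observes $i\partial_tu=\varphi(-\Delta)u$ in some time.
\end{enumerate}
\end{theorem}

Hence every Euclidean theorem or counterexample on observability in large time holds for all root systems. Here are three instances.

\begin{corollary}\label{COR}
Let $R$ and $k\ge0$ be arbitrary.
\begin{enumerate}
\item[(a)] A set that observes \eqref{EQ} is thick. If $d=1$ and $\varphi(\tau)=\tau^s$ with $s\ge1/2$, every thick set observes \eqref{EQ} in some time.
\item[(b)] If $d=2$, every $2\pi\mathbb Z^2$-periodic set of positive measure observes the Dunkl--Schr\"odinger equation in some time.
\item[(c)] Let $0\le a\in L^\infty$. The energy of $\partial_t^2u-\Delta_ku+u+a\partial_tu=0$ decays at a uniform exponential rate if and only if it does so for $k=0$. This is the case if $a$ is uniformly continuous and its averages over all segments of some fixed length have a positive lower bound.
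\end{enumerate}
\end{corollary}

Theorem~\ref{TTR} does not preserve the observation time. Combining Theorem~\ref{TCOMP} with a limiting argument in phase space, we reach arbitrarily short times for a large class of sets. The result is a Schr\"odinger counterpart of \cite[Theorem 1.4]{ZWD}.

\begin{theorem}\label{TTH}
Let $\varphi(\tau)=\tau$ and $k\ge0$, and let $E$ be a union of open balls of a common radius. The following are equivalent:
\begin{enumerate}
\item[(i)] $E$ is thick.
\item[(ii)] $E$ satisfies the shell inequality \eqref{SH}.
\item[(iii)] $E$ satisfies \eqref{OBS} for some $T>0$.
\item[(iv)] $E$ satisfies \eqref{OBS} for every $T>0$.
\end{enumerate}
\end{theorem}

Thus one ball of a fixed small radius, placed anywhere in each unit cube, is enough. Our last theorem concerns sets without any regularity.

\begin{theorem}\label{TRO}
Let $d\ge2$, $\varphi(\tau)=\tau^s$ with $1/2<s\le1$, and $\nu=(1-s)/(2s-1)$. There is $A=A(d)$ such that every measurable set $E$ with
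\begin{equation}\label{THIN}
|E^c\cap B(x,\langle x\rangle^{-\nu})|\le(\log|x|)^{-A}\,|B(x,\langle x\rangle^{-\nu})|\quad\text{for all large }|x|
\end{equation}
observes \eqref{EQ} in every positive time, for every $k\ge0$. If $\nu$ is replaced by any $\nu'\in(-1,\nu)$, there is a set satisfying \eqref{THIN} that observes \eqref{EQ} in no time.
\end{theorem}

Compared with \cite{LBY,QZD}, the exponent drops from $1/(2s-1)$ to its optimal value, which is $0$ for the Schr\"odinger equation. The price is the logarithmic factor.

We do not decide whether \emph{every} thick set observes the Schr\"odinger equation when $d\ge2$. By Theorem~\ref{TTR}, in large time this question has the same answer for all $R$ and $k$.

Section~2 contains the preliminaries. Section~3 estimates the mass near the walls. Theorems~\ref{TCOMP} and~\ref{TTR} are proved in Section~4, Theorem~\ref{TTH} in Section~5, and Theorem~\ref{TRO} in Section~6.

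\section{Notation and Preliminaries}
For the facts from Dunkl analysis used below, see \cite{dJ,Ro}.

\subsection{Dunkl theory}
Write $\sigma_\alpha x=x-x_\alpha\alpha$ and $\sigma_\alpha F=F\circ\sigma_\alpha$. The Dunkl operators are
\[
T_bF=\partial_bF+\sum_{\alpha\in R_+}k_\alpha\langle\alpha,b\rangle\frac{F-\sigma_\alpha F}{x_\alpha},\qquad b\in\R^d,
\]
and $\Delta_k=\sum_jT_{e_j}^2$. The transform $\mathcal F_k$ is unitary on $L^2_k$, is an automorphism of $\mathcal S(\R^d)$, and turns $-iT_b$ into multiplication by $\langle b,\xi\rangle$. Its kernel is a multiple of $E_k(\xi,-ix)$, where $E_k$ is entire and
\begin{equation}\label{KER}
|\partial_\xi^\gamma E_k(\xi,z)|\le|z|^{|\gamma|}e^{|\xi||z|},\qquad \xi\in\R^d,\ z\in\mathbb C^d.
\end{equation}

Put $P_b=w_k^{1/2}(-iT_b)w_k^{-1/2}$ and $\mathcal D_k=w_k^{1/2}\mathcal S(\R^d)$. The $P_b$ are commuting self-adjoint operators on $L^2(\mathrm{d}x)$, homogeneous under dilations, and $H_k=\sum_jP_{e_j}^2$. The space $\mathcal D_k$ is preserved by smooth functions of $x$, or of the $P_b$, whose derivatives grow at most polynomially. On $\mathcal D_k$ we have, pointwise off the walls,
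\begin{equation}\label{FORM}
P_b=-i\partial_b+i\sum_{\alpha\in R_+}k_\alpha\frac{\langle\alpha,b\rangle}{x_\alpha}\sigma_\alpha,\qquad
H_k=-\Delta+\sum_{\alpha\in R_+}\frac{2k_\alpha(k_\alpha-\sigma_\alpha)}{x_\alpha^2}.
\end{equation}

A subspace $W$ spanned by roots, possibly $W=\{0\}$, is called a \emph{root subspace}. We write $x_W$ for the orthogonal projection of $x$ onto $W$. The objects on $\R^d$ attached to the root system $R\cap W$ and the restriction of $k$ are denoted by $w_W$, $\Delta_W$, $H_W$ and $P_b^W$.

We fix an even $\psi\in C_c^\infty((-2,2))$ which equals $1$ on $[-1,1]$ and is nonincreasing on $[0,\infty)$. Set $\varrho(t)=\psi(t)-\psi(2t)$, so that $\supp\varrho\subset\{1/2\le|t|\le2\}$.

\subsection{Commutators}
Let $\mathcal M=\mathbb C+C_c^\infty(\R)$.

\begin{lemma}\label{LCOM}
Let $a$ be smooth and bounded with all its derivatives. For $\alpha\in R$, $m\in\mathcal M$ and $r>0$,
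\begin{equation}\label{C1}
\|[m(P_\alpha/r),a]\|\le C_m\,r^{-1}\|\nabla a\|_\infty.
\end{equation}
Moreover, on $\mathcal D_k$,
\begin{equation}\label{C2}
i[H_k,a]=2\sum_j(\partial_ja)P_{e_j}+\sum_{\sigma\in G}z_\sigma\,\sigma,
\end{equation}
where the functions $z_\sigma$ are supported in $G\cdot\supp a$ and $|z_\sigma|\le C\|\nabla^2a\|_\infty$.
\end{lemma}

\begin{proof}
Let $q_\alpha=(a-\sigma_\alpha a)/x_\alpha=\int_0^1(\partial_\alpha a)(x-tx_\alpha\alpha)\dd t$. The definition of $T_b$ gives
\begin{equation}\label{C0}
i[P_b,a]=\partial_ba+\sum_{\alpha\in R_+}k_\alpha\langle\alpha,b\rangle q_\alpha\sigma_\alpha.
\end{equation}
Hence $\|[P_\alpha,a]\|\le C\|\nabla a\|_\infty$. Duhamel's formula gives $\|[e^{itP_\alpha},a]\|\le C|t|\|\nabla a\|_\infty$, and \eqref{C1} follows by Fourier inversion. Since $\sigma_\alpha P_\alpha=-P_\alpha\sigma_\alpha$, formula \eqref{C0} also yields
\[
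i[H_k,a]=2\sum_j(\partial_ja)P_{e_j}+\sum_j[P_{e_j},\partial_ja]+\sum_{\alpha\in R_+}k_\alpha[P_\alpha,q_\alpha]\sigma_\alpha.
\]
Applying \eqref{C0} to $\partial_ja$ and $q_\alpha$, we obtain \eqref{C2}.
\end{proof}

\subsection{Dunkl heat kernel}
The kernel $h_t(x,y)$ of $e^{t\Delta_k}$ with respect to $\mu_k$ is positive and symmetric, and has integral one in each variable. The Gaussian bound of \cite{ADH} and the inequality $w_k(x)\le C\mu_k(B(x,1))$ give
\begin{equation}\label{HEAT}
h_1(x,y)\,w_k(x)\le C\sum_{\sigma\in G}e^{-c|x-\sigma y|^2}.
\end{equation}
The next lemma is essentially a case of \cite[Lemma 5.1]{ZWD}.

\begin{lemma}\label{LSLAB}
For $\alpha\in R$ and $r,\tau>0$ we have $\|\chi_{[-\tau,\tau]}(P_\alpha)\,\chi_{B(0,r)}\|\le C(r\tau)^{1/2}$.
\end{lemma}

\begin{proof}
By dilation, assume $r=1$. If $F$ is the Dunkl transform of a function supported in the unit ball, then $F=e^{\Delta_k}F_0$ with $\|F_0\|_{L^2_k}\le e\|F\|_{L^2_k}$. Thus $|F(x)|^2\le\int h_1(x,y)|F_0(y)|^2\dd\mu_k(y)$. Integrate over $\{|x_\alpha|\le\tau\}$ and use \eqref{HEAT}.
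\end{proof}

\subsection{Auxiliary lemmas}
Part (a) below is the standard resolvent criterion \cite{BZ,Mi}. Part (b) is a version of the usual removal of low frequencies by differences in time.

\begin{lemma}\label{LABS}
Let $\mathcal A$ be self-adjoint, let $\mathcal B$ be bounded, and put $O_T(f)^2=\int_0^T\|\mathcal Be^{-it\mathcal A}f\|^2\dd t$. Call an interval $J$ \emph{$C$-good} if $\|f\|\le C\|\mathcal Bf\|$ on $\ran\chi_J(\mathcal A)$.
\begin{enumerate}
\item[(a)] The inequality $\|f\|\le CO_T(f)$ holds for some $C,T$ if and only if, for some $C_0,\delta>0$, all intervals of length at most $\delta$ are $C_0$-good.
\item[(b)] Let $\mathcal A\ge0$. Suppose that each bounded interval is good with some constant. Suppose also that there is $C_0$ such that, for every $M$, all intervals of length $M$ far enough to the right are $C_0$-good. Then $\|f\|\le C_TO_T(f)$ for every $T>0$.
\item[(c)] One always has $O_T(f)\le C_T\sup_{|J|\le1}\|\mathcal B\chi_J(\mathcal A)\|\,\|f\|$.
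\end{enumerate}
\end{lemma}

\begin{proof}
(a) Necessity follows from $\|e^{-it\mathcal A}f-e^{-it\lambda}f\|\le T|J|\|f\|$, valid for $f\in\ran\chi_J(\mathcal A)$, $\lambda\in J$ and $0\le t\le T$. Conversely, if the interval of length $\delta$ centered at $\lambda$ is $C_0$-good, then
\begin{equation}\label{RES}
\|f\|\le C_0\|\mathcal Bf\|+2(1+C_0\|\mathcal B\|)\,\delta^{-1}\|(\mathcal A-\lambda)f\|.
\end{equation}
Apply this to the Fourier transform in $t$ of $\zeta(t/T)e^{-it\mathcal A}f$, where $0\ne\zeta\in C_c^\infty((0,1))$. Plancherel's theorem gives $\|f\|\le CT^{-1/2}O_T(f)+C(\delta T)^{-1}\|f\|$. Take $T$ large.

(b) Given $M$, inequality \eqref{RES} holds with $\delta=M$ for $\lambda\ge\Lambda(M)$. For $\lambda<\Lambda(M)$, use instead
\[
\|f\|\le\|\chi_{[0,\Lambda_1]}(\mathcal A)f\|+M^{-1}\|(\mathcal A-\lambda)f\|,\qquad\Lambda_1=\Lambda(M)+M.
\]
For $M$ large in terms of $T$, the argument in (a) gives
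\[
\|f\|\le CO_{T/2}(f)+C\|\chi_{[0,\Lambda_1]}(\mathcal A)f\|.
\]
Let $n\ge1$ and $h_0=\min\{T/(2n),1/(4\Lambda_1)\}$. For $0\le h\le h_0$ we deduce
\[
\|(1-e^{-ih\mathcal A})^nf\|\le C2^nO_T(f)+C(h_0\Lambda_1)^n\|f\|.
\]
If $\tau\ge4\Lambda_1$, the mean of $|1-e^{-ih\tau}|^2$ over $h\in[0,h_0]$ is at least $\frac14\min\{h_0\tau,1\}^2\ge(2h_0\Lambda_1)^2$. Averaging in $h$ and using Jensen's inequality, we get
\[
\|\chi_{(4\Lambda_1,\infty)}(\mathcal A)f\|\le C_nO_T(f)+C2^{-n}\|f\|.
\]
Since $[0,4\Lambda_1]$ is good, $\|f\|\le C'O_T(f)+C'\|\chi_{(4\Lambda_1,\infty)}(\mathcal A)f\|$. The constants $C,C'$ do not depend on $n$, so a large $n$ finishes the proof.

(c) Choose a Schwartz function $\zeta$ with $|\zeta|\ge1$ on $[0,T]$ and $\supp\widehat\zeta\subset[-1,1]$. The functions $\zeta(t)\mathcal Be^{-it\mathcal A}\chi_{[j,j+1)}(\mathcal A)f$, $j\in\mathbb Z$, have boundedly overlapping spectra in $t$. Now apply Plancherel's theorem.
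\end{proof}

The last lemma is needed only for Theorem~\ref{TRO}. It is the scale-independent form of the decoupling theorem of \cite{BD}, due to Wan and Yang \cite{WY}.

\begin{lemma}\label{LDEC}
Let $d\ge2$. There is $p=p(d)>2$ with the following property. Let $C_1\ge1$ and $0<\delta\le1$, and let $\Theta\subset\mathbb S^{d-1}$ be $\delta$-separated. If $F_\theta\in L^2(\R^d)$ has Fourier support in $\{||\xi|-1|\le C_1\delta^2,\ |\xi-\theta|\le C_1\delta\}$, then
\[
\Big\|\sum_{\theta\in\Theta}F_\theta\Big\|_{L^p}^2\le C(d,C_1)\sum_{\theta\in\Theta}\|F_\theta\|_{L^p}^2.
\]
\end{lemma}

The theorem in \cite{WY} covers $d\ge3$. For $d=2$, multiply each $F_\theta$ by one fixed function of a third variable with Fourier support in $[-\delta,\delta]$.

\section{Mass near the Walls}
Let $\mathcal D_k(\lambda,\delta)=\mathcal D_k\cap\ran\Pi_k([\lambda-\delta,\lambda+\delta])$. This space is dense in the spectral subspace. We estimate separately the waves that glance along a wall and those that cross it. For the former we need an uncertainty principle for the single pair $x_\alpha,P_\alpha$, with no restriction on the other frequencies.

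\begin{lemma}\label{LUP}
Let $\alpha\in R$ and $g\in\mathcal D_k$, and suppose $\|P_\alpha g\|\le\eta\|g\|$. Then, for all $r>0$,
\[
\|g\|_{\{|x_\alpha|\le r\}}\le C(r\eta)^{1/(3d)}\|g\|.
\]
\end{lemma}

\begin{proof}
We may assume $r=1$ and $0<\eta\le1$. Put $K=\eta^{-1/d}$ and $r_j=K^{j-1}$ for $1\le j\le d+1$.

Let $|x_\alpha|\le1$ and set $W_1=\R\alpha$. As long as some root $\beta\notin W_j$ has $|x_\beta|\le2r_{j+1}$, set $W_{j+1}=W_j+\R\beta$. This stops at a root subspace $W\ni\alpha$, of dimension $j\le d$, such that $x$ belongs to
\[
\Omega_W=\{x:\ |x_W|\le Cr_j,\ \ |x_\beta|>2r_{j+1}\text{ for all }\beta\in R\setminus W\}.
\]
There are finitely many root subspaces, so it suffices to bound $\|g\|_{\Omega_W}$.

The function $\chi=\prod_{\beta\in R_+\setminus W}(1-\psi(x_\beta/r_{j+1}))$ equals $1$ on $\Omega_W$ and is invariant under the reflections of $R\cap W$. Also $\chi g\in w_W^{1/2}\mathcal S(\R^d)$. By \eqref{FORM},
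\[
P_\alpha^W(\chi g)=\chi P_\alpha g-i(\partial_\alpha\chi)g-i\chi\sum_{\beta\in R_+\setminus W}k_\beta\frac{\langle\beta,\alpha\rangle}{x_\beta}\sigma_\beta g.
\]
Since $\eta\le1/r_{j+1}$, this gives $\|P^W_\alpha(\chi g)\|\le Cr_{j+1}^{-1}\|g\|$. Split $\chi g$ according to whether $|P_\alpha^W|\le\tau$ or not. Apply Lemma~\ref{LSLAB} in the space $W$ to the first part, with the variables in $W^\perp$ as parameters. This yields
\[
\|g\|_{\Omega_W}\le C\big((r_j\tau)^{1/2}+(\tau r_{j+1})^{-1}\big)\|g\|.
\]
With $\tau=K^{-2/3}/r_j$, the right side is $CK^{-1/3}\|g\|$.
\end{proof}

Crossing waves are handled by a positive commutator, as in Kato's smoothing estimate.

\begin{lemma}\label{LKATO}
Let $f\in\mathcal D_k(\lambda,\delta)$, $\alpha\in R$ and $f_\eta=\varrho(P_\alpha/\eta)f$. For all $r,\eta>0$,
\[
\|f_\eta\|^2_{\{|x_\alpha|\le r\}}\le C\Big(\frac{\delta r}{\eta}+\frac1{r\eta}\Big)\|f_\eta\|^2.
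\]
\end{lemma}

\begin{proof}
By the symmetry $\alpha\mapsto-\alpha$, it is enough to treat the part $g$ of $f_\eta$ on which $P_\alpha>0$. It belongs to $\mathcal D_k(\lambda,\delta)$. Let $\psi_r=\psi(x_\alpha/r)$ and $a(x)=\int_0^{x_\alpha}\psi(t/r)^2\dd t$. Then $|a|\le2r$, $\nabla a=\psi_r^2\alpha$ and $|\nabla^2a|\le C/r$. As $[H_k,a]=[H_k-\lambda,a]$, formula \eqref{C2} gives
\[
|\langle\psi_rP_\alpha g,\psi_rg\rangle|\le C(\delta r+r^{-1})\|g\|^2.
\]
Choose $m\in\mathcal M$ with $m\ge1/4$ on $\R$ and $m(t)=t$ on $[1/2,2]$. Then $P_\alpha g=\eta\,m(P_\alpha/\eta)g$. By \eqref{C1}, the left side is at least $\frac\eta4\|\psi_rg\|^2-Cr^{-1}\|g\|^2$.
\end{proof}

\begin{proposition}\label{PMASS}
Let $f\in\mathcal D_k(\lambda,\delta)$, $\alpha\in R$ and $D\ge1$. Then
\begin{align}
\|f\|_{\{|x_\alpha|\le D\}}&\le C(D\sqrt\delta)^{1/(6d)}\|f\|,\label{M1}\\
\sum_{r\ge D}\|(1-\psi(P_\alpha/r))f\|^2_{\{|x_\alpha|\le2r\}}&\le C(\delta+D^{-2})\|f\|^2,\label{M2}
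\end{align}
where $r$ runs over powers of $2$.
\end{proposition}

\begin{proof}
For every $\eta>0$ we have $f=\psi(P_\alpha/\eta)f+\sum_{j\ge1}f_{2^j\eta}$. For \eqref{M1} we may assume $D\le\delta^{-1/2}$. Apply Lemma~\ref{LUP} to the first term, and Lemma~\ref{LKATO} with $r=\delta^{-1/2}$ to the others. This gives
\[
\|f\|_{\{|x_\alpha|\le D\}}\le C\big((D\eta)^{1/(3d)}+(\sqrt\delta/\eta)^{1/2}\big)\|f\|.
\]
Take $\eta=(\sqrt\delta/D)^{1/2}$. For $r\ge D$, Lemma~\ref{LKATO} also gives
\[
\|(1-\psi(P_\alpha/r))f\|_{\{|x_\alpha|\le2r\}}\le C(\delta+D^{-2})^{1/2}\sum_{j\ge1}2^{-j/2}\|f_{2^jr}\|.
\]
Since $\sum_r\|f_r\|^2\le\|f\|^2$, Minkowski's inequality proves \eqref{M2}.
\end{proof}

\section{Equivalence of Observable Sets}
We remove from $f$ the part lying in the regions $|x_\alpha|\lesssim D+|P_\alpha|$ of phase space. As in \cite{SVW}, dyadic cutoffs in space are paired with cutoffs in frequency. Here there is one dyadic parameter for each wall, and the sum over these parameters must not lose a factor depending on the energy.

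\begin{lemma}\label{LORT}
Let $\alpha_i,\beta_i\in R$ and $m_i\in\mathcal M$ for $1\le i\le n$, and let $\chi\in C_c^\infty(\R\setminus\{0\})$. For $\mathbf r=(r_1,\dots,r_n)$ put
\[
X_{\mathbf r}=\prod_i\chi(x_{\beta_i}/r_i),\qquad M_{\mathbf r}=\prod_im_i(P_{\alpha_i}/r_i).
\]
Let $D\ge1$, and let each $r_i$ run over the powers of $2$ that are at least $D$. Then
\begin{align}
\sum_{\mathbf r}\|X_{\mathbf r}M_{\mathbf r}f\|^2&\le C\|f\|^2,\label{O1}\\
\sum_{\mathbf r}\|X_{\mathbf r}M_{\mathbf r}f\|^2&\le C\sum_{r_1}\|\chi(x_{\beta_1}/r_1)\,m_1(P_{\alpha_1}/r_1)f\|^2+CD^{-1}\|f\|^2,\label{O2}
\end{align}
with $C$ independent of $D$ and $f$.
\end{lemma}

\begin{proof}
We use induction on $n$. Estimate \eqref{O1} is trivial for $n=0$, and \eqref{O2} for $n=1$. Split the sum according to an index $j$ for which $r_j$ is largest. For given $r_j$ there are at most $(1+\log_2r_j)^{n-1}$ such tuples. Hence errors of size $O(r_j^{-1}\|f\|)$ in the individual terms contribute at most $CD^{-1}\|f\|^2$ to the sum of squares.

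Since $|\nabla X_{\mathbf r}|\le C$, estimate \eqref{C1} allows us to move $m_j(P_{\alpha_j}/r_j)$ to the left of $X_{\mathbf r}$ with such an error. We bound this factor by its norm, and then sum over $r_j$ using $\sum_r|\chi(t/r)|^2\le C$. What remains is the sum with the index $j$ omitted. This proves \eqref{O1}, and it bounds the part of \eqref{O2} with $j\ne1$.

If $j=1$, we instead move $\chi(x_{\beta_1}/r_1)$ to the right, past the factors $m_i(P_{\alpha_i}/r_i)$ with $i\ge2$. The error is again $O(r_1^{-1}\|f\|)$. For each $r_1$, we then apply \eqref{O1} with $n-1$ indices to the function $\chi(x_{\beta_1}/r_1)m_1(P_{\alpha_1}/r_1)f$.
\end{proof}

\begin{proposition}\label{PAPP}
Let $0<\delta\le1$ and $f\in\mathcal D_k(\lambda,\delta)$. There is a function $g$, belonging to $\mathcal D_{k'}$ for every multiplicity $k'\ge0$, such that
\[
\|f-g\|\le C\delta^{1/(24d)}\|f\|,\qquad\|(H_{k'}-\lambda)g\|\le C\|f\|.
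\]
The constants do not depend on $\lambda$, $\delta$ or $f$.
\end{proposition}

\begin{proof}
Let $D$ be the power of $2$ in $[\delta^{-1/4},2\delta^{-1/4})$, and let $D'$ be a large power of $2$. Let $\mathbf r=(r_\alpha)_{\alpha\in R_+}$ run over the tuples of powers of $2$ in $[D,D']$. Set
\[
\phi_{\mathbf r}=\prod_{\alpha\in R_+}\varrho(x_\alpha/r_\alpha),\qquad
\Psi_{\mathbf r}=\prod_{\alpha\in R_+}\psi(P_\alpha/r_\alpha),\qquad
g=\sum_{\mathbf r}\phi_{\mathbf r}\Psi_{\mathbf r}f.
\]
Then $g$ is a Schwartz function which vanishes wherever some $|x_\alpha|\le1/2$. So $g\in\mathcal D_{k'}$ for every $k'$. The sets $G\cdot\supp\phi_{\mathbf r}$ have bounded overlap.

\emph{Step 1. The distance from $f$ to $g$.}
The sum $\sum\phi_{\mathbf r}$ takes values in $[0,1]$, and it equals $1$ when all $|x_\alpha|$ lie in $[D,D']$. By \eqref{M1}, for $D'$ large enough,
\[
\Big\|f-\sum_{\mathbf r}\phi_{\mathbf r}f\Big\|\le C\delta^{1/(24d)}\|f\|.
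\]
By telescoping, $1-\Psi_{\mathbf r}$ is a sum of $|R_+|$ products of the form $M_{\mathbf r}$, each containing a factor $1-\psi(P_\alpha/r_\alpha)$. Apply \eqref{O2}, giving this factor the index $1$, and then \eqref{M2}. We obtain
\[
\Big\|\sum_{\mathbf r}\phi_{\mathbf r}(1-\Psi_{\mathbf r})f\Big\|^2\le C\sum_{\mathbf r}\|\phi_{\mathbf r}(1-\Psi_{\mathbf r})f\|^2\le C(\delta+D^{-1})\|f\|^2.
\]
This proves the first estimate.

\emph{Step 2. The equation for $g$.}
We have
\[
(H_k-\lambda)g=\sum_{\mathbf r}\Big(\phi_{\mathbf r}\Psi_{\mathbf r}(H_k-\lambda)f+[H_k,\phi_{\mathbf r}]\Psi_{\mathbf r}f\Big).
\]
Choose $\chi\in C_c^\infty(\R\setminus\{0\})$ equal to $1$ on $\supp\varrho$, and let $X_{\mathbf r}=\prod_\alpha\chi(x_\alpha/r_\alpha)$. By \eqref{C2}, the term with index $\mathbf r$ is supported in $G\cdot\supp\phi_{\mathbf r}$. Its norm is at most a constant times
\[
\|X_{\mathbf r}\Psi_{\mathbf r}(H_k-\lambda)f\|+\sum_{\alpha\in R_+}\|X_{\mathbf r}(P_\alpha/r_\alpha)\Psi_{\mathbf r}f\|+\sum_{\sigma\in G}\|(X_{\mathbf r}\circ\sigma)\Psi_{\mathbf r}f\|.
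\]
Since $t\psi(t)\in\mathcal M$ and $G$ permutes the roots, \eqref{O1} applies to each of these expressions. Bounded overlap now gives $\|(H_k-\lambda)g\|\le C\|f\|$. Finally, \eqref{FORM} and the support of $g$ give $\|(H_{k'}-H_k)g\|\le C\|g\|\le C\|f\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TCOMP}]
Both operators are homogeneous under dilations and have no eigenvalues. We may therefore assume $I=[\lambda-\delta,\lambda+\delta]$ with $\delta=K^{-1/2}$. For $f\in\mathcal D_k(\lambda,\delta)$ and $g$ as in Proposition~\ref{PAPP},
\[
\|(1-\Pi_{k'}(KI))f\|\le\|f-g\|+(K\delta)^{-1}\|(H_{k'}-\lambda)g\|\le CK^{-1/(48d)}\|f\|.
\]
The theorem follows by density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TTR}]
Lemma~\ref{LABS}(a) gives (i)$\Leftrightarrow$(ii) and (iii)$\Leftrightarrow$(iv). Multiplication by $a$ commutes with $w_k^{1/2}$, so we may work with $H_k$.

Suppose $\|f\|\le C_0\|af\|$ on $\ran\Pi_{k'}(KI)$. For $f\in\ran\Pi_k(I)$, Theorem~\ref{TCOMP} gives
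\[
\|f\|\le C_0\|af\|+C(1+C_0\|a\|_\infty)K^{-1/(48d)}\|f\|.
\]
Hence, for a constant $K$ independent of $I$,
\begin{equation}\label{TRF}
\|f\|\le C_0\|af\|\ \text{ on }\ran\Pi_{k'}(KI)\quad\Longrightarrow\quad\|f\|\le2C_0\|af\|\ \text{ on }\ran\Pi_k(I).
\end{equation}
By \eqref{DBL}, $|\varphi(KI\cap[0,\infty))|\le C_K|\varphi(I)|$. So the shell inequality for $k'$ implies the one for $k$, with a smaller $\delta$. Taking either multiplicity to be zero proves (ii)$\Leftrightarrow$(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR}]
For $\lambda=\varphi(0)$, condition (iii) is the classical Logvinenko--Sereda inequality for a small ball, and this forces thickness. The rest of (a) follows from \cite{MPS}, and (b) follows from \cite{LBM}.

By Haraux's theorem \cite{Ha}, the decay in (c) is equivalent to observability of the undamped equation through $\sqrt a\,\partial_tu$ in some time. The undamped group is unitarily equivalent to $e^{-it(S\oplus-S)}$ with $S=(1+H_k)^{1/2}$, and the observation becomes $(f,g)\mapsto\sqrt{a/2}\,(f+g)$. An interval of length less than $2$ meets the spectrum of at most one summand. By Lemma~\ref{LABS}(a), the decay is thus equivalent to the shell inequality for the weight $\sqrt a$ and $\varphi(\tau)=\sqrt{1+\tau}$. Theorem~\ref{TTR} gives the first assertion. The second is then the theorem of Burq and Joly \cite{BJ}.
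\end{proof}

\section{Sufficiency of Thickness}
The argument of this section follows the method of weak limits, which goes back to Beurling; see \cite{GOR} for its use in phase space. We recenter the solution along a straight ray and obtain in the limit a tempered solution for a subsystem $R\cap W$. Theorem~\ref{TCOMP} prevents the mass from collecting at the moments when the ray crosses the remaining walls.

For $z=(y,\xi)\in\R^{2d}$, define
\[
\pi_z(t)\phi(x)=e^{i(\langle\xi,x\rangle-t|\xi|^2)}\phi(x-y-2t\xi).
\]
Then $e^{it\Delta}\pi_z(0)=\pi_z(t)e^{it\Delta}$. Write $z_\beta=(y_\beta,\xi_\beta)$ and $z_W=(y_W,\xi_W)$. Plancherel's theorem in $W^\perp$, followed by the Minkowski and Cauchy--Schwarz inequalities in $W$, gives
\begin{equation}\label{MOY}
\int_{W^\perp\times W^\perp}|\langle g,\pi_z(t)\phi\rangle|^2\dd z\le(2\pi)^d\|g\|^2\|\phi\|^2.
\end{equation}
Equality holds if $W=\{0\}$. If $W=\R^d$, the integral means evaluation at $z=0$. Fix a Gaussian $\phi_0$ with $\|\phi_0\|=1$.

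\begin{lemma}\label{LCROSS}
Let $\beta\in R$ and $T>0$. Then, as $\tau\to0$,
\[
\sup_{\|f\|=1}\int_0^T\!\!\int_{|y_\beta+2t\xi_\beta|\le\tau|\xi_\beta|}|\langle e^{-itH_k}f,\pi_z(t)\phi_0\rangle|^2\dd z\dd t\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Let $\mathcal B_\tau g$ be the restriction of $z\mapsto\langle g,\pi_z(0)\phi_0\rangle$ to $\{|y_\beta|\le\tau|\xi_\beta|\}$. These operators are uniformly bounded, and the integral equals $\int_0^T\|\mathcal B_\tau e^{-itH_k}f\|^2\dd t$.

For the free flow, $\langle e^{it\Delta}f,\pi_z(t)\phi_0\rangle=\langle f,\pi_z(0)e^{-it\Delta}\phi_0\rangle$. By \eqref{MOY} and Sobolev's inequality in $t$, the supremum of its modulus over $t\in[0,1]$ has $L^2(\mathrm{d}z)$ norm at most $C\|f\|$. For almost every $z$, the set $\{t:|y_\beta+2t\xi_\beta|\le\tau|\xi_\beta|\}$ has length $\tau$. Therefore
\[
\int_0^1\|\mathcal B_\tau e^{it\Delta}f\|^2\dd t\le C\tau\|f\|^2.
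\]
Let $|I|\le1$ and $0<t_0\le1$. For $t\in[0,t_0]$, the restriction of $e^{it\Delta}$ to $\ran\Pi_0(KI)$ differs from a unimodular scalar by at most $Kt_0$. Averaging over these $t$ and applying Theorem~\ref{TCOMP}, we find
\[
\|\mathcal B_\tau\Pi_k(I)\|\le C\big((\tau/t_0)^{1/2}+Kt_0+K^{-1/(48d)}\big).
\]
This is arbitrarily small if we choose first $K$, then $t_0$, and then $\tau$. Lemma~\ref{LABS}(c) completes the proof.
\end{proof}

\begin{proposition}\label{PBALL}
Let $r_0,L,T>0$. Suppose that every cube of side $L$ contains an open ball of radius $r_0$ which lies in $E$. Then
\[
\|f\|^2\le C\int_0^T\|e^{-itH_k}f\|_E^2\dd t,\qquad C=C(d,R,k,r_0,L,T).
\]
\end{proposition}

\begin{proof}
Suppose not. Then there are sets $E_n$ as in the statement, which we may take to be open, and solutions $u_n(t)=e^{-itH_k}f_n$ with
\[
\|f_n\|=1,\qquad\varepsilon_n:=\int_0^T\|u_n(t)\|_{E_n}^2\dd t\to0.
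\]
We pass to subsequences freely. The letters $c,C$ denote positive constants independent of $n$.

\emph{Step 1. Choose the subsystem.}
The measures
\[
\mathrm{d}\mathfrak m_n=|\langle u_n(t),\pi_z(t)\phi_0\rangle|^2\dd t\dd z
\]
on $[0,T]\times\R^{2d}$ have total mass $(2\pi)^dT$. Consider the root subspaces $W$ for which $\limsup_n\mathfrak m_n(|z_W|\le M)>0$ for some $M$. The zero subspace is one of them. Let $W$ be a maximal one, and assume $\mathfrak m_n(|z_W|\le M)\ge c$.

By maximality, $\mathfrak m_n(|z_W|\le M,\ |z_\beta|\le M')\to0$ for every root $\beta\notin W$ and every $M'$. Together with Lemma~\ref{LCROSS}, this provides $M_n\to\infty$ and $\tau>0$ such that the set of $(t,z)$ with
\begin{equation}\label{SET}
|z_W|\le M,\qquad|z_\beta|\ge M_n\ \text{ and }\ |y_\beta+2t\xi_\beta|>\tau|\xi_\beta|\ \text{ for all }\beta\in R\setminus W
\end{equation}
has $\mathfrak m_n$-measure at least $c/2$. Divide $[0,T]$ into finitely many intervals of length at most $\tau/4$. For one of them, say $J$, the part of \eqref{SET} with $t\in J$ still has measure bounded below.

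If $(t,z)$ is in this part, $t'\in J$ and $\beta\in R\setminus W$, then
\[
|y_\beta+2t'\xi_\beta|\ge\tfrac12|y_\beta+2t\xi_\beta|\ge c(\tau,T)M_n.
\]
Thus there are $\rho_n\to\infty$ such that $z-z_W$ belongs to
\[
Y_n=\{(y,\xi)\in W^\perp\times W^\perp:\ |y_\beta+2t\xi_\beta|\ge\rho_n\text{ for all }t\in J,\ \beta\in R\setminus W\}.
\]

We have $\pi_z(t)=\pi_{z-z_W}(t)\pi_{z_W}(t)$. The functions $\pi_{z_W}(t)\phi_0$ with $|z_W|\le M$ and $t\in J$ form a precompact subset of $L^2$. Approximate them by a finite subset of the dense space $w_W^{1/2}C_c^\infty(\R^d)$, and use \eqref{MOY} to bound the error. We obtain a single $\Phi_0\in C_c^\infty(\R^d)$ such that
\begin{equation}\label{LOW}
\int_{Y_n}m_n(z)\dd z\ge c,\qquad m_n(z):=\int_J|\langle u_n(t),\pi_z(t)(w_W^{1/2}\Phi_0)\rangle|^2\dd t.
\end{equation}

\emph{Step 2. Write the equation along a ray.}
For $z\in W^\perp\times W^\perp$ and $g\in L^2(J\times\R^d)$, define conjugate-linear tempered distributions by
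\[
(S_zg)(t)(\Phi)=\langle g(t),\pi_z(t)(w_W^{1/2}\Phi)\rangle,\qquad\Phi\in\mathcal S(\R^d).
\]
Let $(\mathsf h_j)_{j\in\mathbb N^d}$ be the ordinary Hermite functions. Let $\mathcal H$ be the Hilbert space of distributions with norm $\|v\|_{\mathcal H}^2=\sum_j(1+|j|)^{-N}|v(\mathsf h_j)|^2$. The norms $\|w_W^{1/2}\mathsf h_j\|$ grow at most polynomially. So, for $N$ large, \eqref{MOY} gives
\begin{equation}\label{UPP}
\int_{W^\perp\times W^\perp}\|S_zg\|^2_{L^2(J;\mathcal H)}\dd z\le C\|g\|^2_{L^2(J\times\R^d)}.
\end{equation}

Fix $\Phi\in C_c^\infty(\R^d)$. If $n$ is large, $z\in Y_n$ and $t\in J$, then $|x_\beta|\ge\rho_n/2$ on the support of $\pi_z(t)(w_W^{1/2}\Phi)$ for all roots $\beta\notin W$. This function therefore belongs to $\mathcal D_k$. The terms of \eqref{FORM} with roots in $W$ commute with $\pi_z(t)$. Differentiating in $t$, we get
\begin{equation}\label{RAY}
i\partial_t(S_zu_n)(\Phi)=(S_zu_n)(-\Delta_W\Phi)+(S_zb_n)(\Phi),
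\end{equation}
where
\[
b_n=\sum_{\beta\in R_+\setminus W}\chi_{\{|x_\beta|\ge\rho_n/2\}}\frac{2k_\beta(k_\beta-\sigma_\beta)u_n}{x_\beta^2},\qquad\|b_n(t)\|\le C\rho_n^{-2}.
\]

\emph{Step 3. Select a ray and pass to the limit.}
Put $\delta_n=\varepsilon_n+\rho_n^{-4}$. Comparing \eqref{LOW} with \eqref{UPP}, we find $z_n=(y_n,\xi_n)\in Y_n$ with $m_n(z_n)>0$ and
\begin{equation}\label{SEL}
\|S_{z_n}u_n\|^2+\delta_n^{-1}\|S_{z_n}(\chi_{E_n}u_n)\|^2+\delta_n^{-1}\|S_{z_n}b_n\|^2\le Cm_n(z_n),
\end{equation}
with norms taken in $L^2(J;\mathcal H)$. Let $v$ be a weak limit of $v_n=m_n(z_n)^{-1/2}S_{z_n}u_n$ in that space.

For each $\Phi\in C_c^\infty$, equation \eqref{RAY} shows that the functions $t\mapsto v_n(t)(\Phi)$ are eventually bounded in $H^1(J)$. Hence they converge uniformly to $v(t)(\Phi)$. In particular $\int_J|v(t)(\Phi_0)|^2\dd t=1$.

The limit satisfies $i\partial_tv(\Phi)=v(-\Delta_W\Phi)$, and by density this holds for all $\Phi\in\mathcal S$. The operators $e^{it\Delta_W}$ form a smooth group on $\mathcal S$, so $v(t)(e^{it\Delta_W}\Phi)$ is constant in $t$. Thus
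\[
v(t)(\Phi)=v_0(e^{-it\Delta_W}\Phi),\qquad t\in J,
\]
for a tempered distribution $v_0\ne0$.

\emph{Step 4. Show that the limit vanishes.}
There is a finite family of closed balls of radius $r_0/2$ such that every translate of every $E_n$ contains one of them. Hence there are a fixed ball $B$ and measurable sets $F_n\subset J$, with $|F_n|\ge c$, such that
\[
B+y_n+2t\xi_n\subset E_n\qquad\text{for }t\in F_n.
\]
Let $\Phi$ be smooth and supported in $B$. By \eqref{SEL}, $\int_{F_n}|v_n(t)(\Phi)|^2\dd t\le C_\Phi\delta_n$. Uniform convergence gives $\int_{F_n}|v(t)(\Phi)|^2\dd t\to0$. So $v(t)(\Phi)$ vanishes on a set of times of measure at least $c$.

The Dunkl multiplier of $e^{-it\Delta_W}$ is $e^{it|\xi|^2}$. Consequently $t\mapsto\overline{v_0(e^{-it\Delta_W}\Phi)}$ is holomorphic for $\operatorname{Im}t>0$, and it is continuous and polynomially bounded for $\operatorname{Im}t\ge0$. After division by a power of $t+i$ it is bounded. By the boundary uniqueness theorem, it vanishes identically. At $t=i$ this says $v_0(e^{\Delta_W}\Phi)=0$.

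Let $h^W_t$ be the heat kernel of $\Delta_W$. The transform of $h^W_1(\cdot,y)$ is a multiple of $e^{-|\xi|^2}$ times the Dunkl kernel at $(\xi,-iy)$. By \eqref{KER}, this is an entire function of $y$ with values in $\mathcal S$. Hence $y\mapsto v_0(h_1^W(\cdot,y))$ is real analytic. We have just shown that it vanishes on $B$, so it vanishes everywhere.

It follows that $v_0(e^{\Delta_W}\Phi)=0$ for all $\Phi\in C_c^\infty$, and then for all $\Phi\in\mathcal S$. The space $e^{\Delta_W}\mathcal S$ contains all Schwartz functions with compactly supported transform, so it is dense in $\mathcal S$. Therefore $v_0=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TTH}]
Let $r_0$ be the common radius. If $E$ is thick with side length $L$, then every cube of side $L+4r_0$ contains one of its balls. Proposition~\ref{PBALL} gives (i)$\Rightarrow$(iv), and (iv)$\Rightarrow$(iii) is trivial. Theorem~\ref{TTR} gives (iii)$\Leftrightarrow$(ii), and Corollary~\ref{COR}(a) gives (iii)$\Rightarrow$(i).
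\end{proof}

\section{Completion of the Proof of Theorem~\ref{TRO}}
In view of \eqref{TRF}, the high frequencies require only a Euclidean estimate. We obtain it by iterating Lemma~\ref{LDEC} on boxes of fixed width, as in the proof of refined decoupling \cite{GIOW}. Related weighted estimates with a small power loss are in \cite{CIW}.

\begin{lemma}\label{LLOG}
There is $A_0=A_0(d)$ with the following property. Let $L\ge2$, and let $f\in L^2(\R^d)$ have Fourier support in $\Sigma=\{||\xi|-1|\le L^{-2}\}$. If $|F\cap B|\le\varepsilon|B|$ for every ball $B$ of radius $L$, then
\[
\|f\|_F^2\le C(\log L)^{A_0}\,\varepsilon^{1-2/p}\,\|f\|^2,
\]
where $p$ is the exponent in Lemma~\ref{LDEC}.
\end{lemma}

\begin{proof}
For a symmetric convex body $U$, set
\[
N_U(g)^2=\int_{\R^d}\Big(\frac1{|U|}\int_{x+U}|g|^p\Big)^{2/p}\dd x.
\]
If $U\subset CU'$, then $N_U\le C'N_{U'}$. Indeed, by concavity, a further average of the inner integral over $U'$ can only increase $N_U$. The double average is dominated by a bounded number of averages over translates of $U'$.

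Put $\delta_j=L^{-1+2^{-j}}$, so that $\delta_0=1$ and $\delta_{j+1}^2=\delta_j/L$. For $\omega\in\mathbb S^{d-1}$, let $U_{j,\omega}$ be the cylinder centered at $0$ with axis $\omega$, radius $L$ and half-length $L/\delta_j$. Let $D_j$ be the best constant in
\[
N_{U_{j,\omega}}(g)\le D_j\|g\|,\qquad\supp\widehat g\subset\Sigma\cap B(\omega,3\delta_j).
\]

Take such a $g$ and write $U=U_{j,\omega}$. By rescaling a fixed Schwartz function, choose $\zeta$ with $|\zeta|\ge1$ on $U$ and with Fourier support in the cylinder of axis $\omega$, radius $1/L$ and half-length $\delta_j/L$. Split $g$ orthogonally into pieces $g_\theta$ with Fourier supports in $\Sigma\cap B(\theta,3\delta_{j+1})$. Here the unit vectors $\theta$ are $\delta_{j+1}$-separated, and $|\theta-\omega|\le C\delta_j$.

If $\xi\in\supp\widehat g$ and $\eta\in\supp\widehat\zeta$, then $|\langle\xi,\eta\rangle|+|\eta|^2\le C\delta_j/L$. Hence $||\xi+\eta|-1|\le C\delta_{j+1}^2$, and Lemma~\ref{LDEC} applies to the functions $\zeta(\cdot-x)g_\theta$. Integrate the resulting inequality in $x$. Using the rapid decay of $\zeta$ and the inclusion $U\subset CU_{j+1,\theta}$, we get
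\[
N_U(g)^2\le C\sum_\theta N_U(g_\theta)^2\le CD_{j+1}^2\|g\|^2.
\]
Thus $D_j\le CD_{j+1}$.

For $j=\lceil\log_2\log_2L\rceil$ we have $\delta_j\le2/L$. The Fourier support of $\zeta(\cdot-x)g$ then has measure at most $C/|U|$, and Bernstein's inequality gives $D_j\le C$. Therefore $D_0^2\le C(\log L)^{A_0}$. Finally, H\"older's inequality on each ball of radius $L$ gives
\[
\|f\|_F^2\le\varepsilon^{1-2/p}N_{B(0,L)}(f)^2\le C\varepsilon^{1-2/p}D_0^2\|f\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TRO}]
Choose $A$ with $A(1-2/p)>A_0$.

\emph{Step 1. High frequencies for $k=0$.}
Fix $M$, and let $f$ have Fourier support in $\{||\xi|^{2s}-N^{2s}|\le M\}$, with $N$ large. This set lies in $\{||\xi|-N|\le C_MN^{1-2s}\}$. We use the Agmon--H\"ormander estimate \cite{AH},
\[
\int_{B(0,r)}|\widehat{g\dd\sigma}|^2\le Cr\int|g|^2\dd\sigma,
\]
which holds uniformly for the surface measures of all spheres. Together with the Cauchy--Schwarz inequality in the radial variable, it gives $\|f\|^2_{B(0,r)}\le C_MrN^{1-2s}\|f\|^2$. Take $r=c_MN^{2s-1}$ so that this is at most $\|f\|^2/4$.

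Let $F=E^c\setminus B(0,r)$. After dilation by $N$, Lemma~\ref{LLOG} applies with $L=c'_MN^s$. In the original variables its balls have radius $\ell=L/N$. For $x\in F$ we have $\langle x\rangle^{-\nu}\le r^{-\nu}\le C_M\ell$, because $\nu(2s-1)=1-s$. By \eqref{THIN} and the Besicovitch covering theorem,
\[
|F\cap B|\le C_M(\log r)^{-A}|B|
\]
for every ball $B$ of radius $\ell$. Both $\log r$ and $\log L$ are comparable to $\log N$. Lemma~\ref{LLOG} therefore gives $\|f\|_F^2\le\|f\|^2/4$ for $N\ge N_0(M)$. Hence $\|f\|\le2\|f\|_E$ for such $N$.

\emph{Step 2. Observability for arbitrary $k$.}
Take $\mathcal A=H_k^s$ and $\mathcal B=\chi_E$. By Step~1, \eqref{TRF} and \eqref{DBL}, all intervals of a given length that lie far enough to the right are $4$-good.

The same covering argument shows that $E$ fills at least half of every unit ball far from the origin, so $E$ is thick. Every bounded interval is then good by the Logvinenko--Sereda theorem for the Dunkl transform \cite[Theorem 1.3]{ZWD}. To apply it, discard the roots with $k_\alpha=0$; if none remain, use the classical theorem. Lemma~\ref{LABS}(b) gives \eqref{OBS} for every $T>0$.

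\emph{Step 3. Optimality of $\nu$.}
Let $N_n=2^{2^n}$ and $\ell_n=n^2N_n^{2s-1}$. Writing $x=(x_1,x')$, let $E$ be the complement of the union of the tubes
\[
\mathcal T_n=\{\ell_n\le x_1\le2\ell_n,\ |x'|\le n^2N_n^{s-1}\}.
\]
Let $-1<\nu'<\nu$. For large $|x|$, the ball $B(x,\langle x\rangle^{-\nu'})$ meets at most one tube $\mathcal T_n$, and if it does, $|x|$ is comparable to $\ell_n$. The tube then fills a proportion at most $C(n^2N_n^{s-1}\ell_n^{\nu'})^{d-1}\le C|x|^{-c}$ of the ball. So \eqref{THIN} holds with $\nu'$ in place of $\nu$.

Fix $\phi\in\mathcal S$ with Fourier support in the unit ball. Let $f_n$ be the $L^2$-normalization of
\[
e^{iN_nx_1}\,\phi\Big(\frac{x_1-3\ell_n/2}{nN_n^{2s-1}},\ \frac{x'}{nN_n^{s-1}}\Big).
\]
Then $\|f_n\|_E\to0$, while $||\xi|^{2s}-N_n^{2s}|\le C/n$ on $\supp\widehat{f_n}$. The shell inequality for the Fourier transform fails. By Theorem~\ref{TTR}, the set $E$ observes \eqref{EQ} in no time, whatever the multiplicity.
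\end{proof}

\end{document}
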